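\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[On the nef cone of the Hilbert scheme of points]
{On the nef cone of the Hilbert scheme of points on a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\PP^r$ be a projective variety of any dimension, with
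hyperplane class $H$, and let $X^{[n]}$ be its Hilbert scheme of $n$
points. Let $L$ be a $\QQ$-line bundle such that $L-(12\sqrt n+c)H$ is
nef, where $c$ is a constant depending only on $(X,H)$. We prove that the
associated tautological class on $X^{[n]}$ is nef, and then even
semiample, exactly when $L\cdot C\geq n+p_a(C)-1$ for all integral curves
$C\subseteq X$ of degree less than $\sqrt{2n}$. If $X$ is smooth,
$b_1(X)=0$, and finitely many curves span the Mori cone of $X$, this
determines the whole nef cone of $X^{[n]}$ for $n\gg0$. In particular, a
formula found for surfaces by Bolognese, Huizenga, Lin, Riedl, Schmidt,
Woolf and Zhao extends to all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about a projective moduli space is to describe
its ample divisors or, equivalently, its nef cone. For the Hilbert scheme
$X^{[n]}$ of subschemes of length $n$ of a projective variety $X$, this
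question has been studied in depth when $X$ is a smooth surface. When
$\dim X\geq3$ and $n$ is large, $X^{[n]}$ is singular and reducible, its
components are not classified, and much less is known.

\smallskip
$\bullet$
We begin with the divisors and the curves which occur in the problem.

\smallskip
A vector bundle $E$ on $X$ gives a {\it tautological bundle} $E^{[n]}$ on
$X^{[n]}$, whose fibre at $\Gamma$ is $H^0(E|_\Gamma)$. Write the Picard
group additively and set $\delta=-\det\OO_X^{[n]}$. For a line bundle $L$
on $X$ one has
\begin{equation}\label{taut}
\det L^{[n]}=L_n-\delta,
\end{equation}
where $L_n$ is the norm of $L$ along the universal subscheme. The map
$L\mapsto L_n$ is additive, so that $L_n-\delta$ makes sense for every
$L\in\Pic(X)_\QQ$. On a smooth surface of irregularity zero, the classes
$L_n$ and $\delta$ generate $\Pic(X^{[n]})$, by a theorem of Fogarty
\cite{Fo}.

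\smallskip
Let $C\subseteq X$ be an integral curve of arithmetic genus $p_a(C)<n$. A
pencil of divisors of degree $n$ on $C$ is a rational curve in $X^{[n]}$.
Intersecting with it, one finds a necessary condition for $L_n-\delta$ to
be nef (see Lemma \ref{pencil} below):
\begin{equation}\label{obstruction}
L\cdot C\geq n+p_a(C)-1.
\end{equation}
There is also a classical sufficient condition. If $L$ is an {\it
$(n-1)$-very ample} line bundle, i.e. if $H^0(L)\to H^0(L|_\Gamma)$ is onto
for all $\Gamma\in X^{[n]}$, then $L_n-\delta$ is base point free
\cite{CG}. Sometimes the two conditions meet. For instance, if
$X\subseteq\PP^r$ contains a line and $H$ is the hyperplane class, they
show that $tH_n-\delta$ is nef if and only if $t\geq n-1$. The nef cones
for the plane, for Hirzebruch surfaces and for del Pezzo surfaces of degree
at least $2$ are found in this way \cite{LQZ}, \cite{BC}. In general,
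however, the thresholds given by (\ref{obstruction}) are not integers, and
line bundles cannot reach them.

\smallskip
$\bullet$
On surfaces, this difficulty has been overcome by means of Bridgeland
stability.

\smallskip
Arcara, Bertram, Coskun and Huizenga related the stable base loci on
$(\PP^2)^{[n]}$ to walls for ideal sheaves \cite{ABCH}. Bayer and Macr\`i
attached a nef divisor to every stability condition, and computed the nef
cones for K3 surfaces \cite{BM1}, \cite{BM2}. The result closest to ours is
due to Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf and Zhao. They
construct extremal nef divisors on $X^{[n]}$ for every smooth complex
surface $X$ and $n\gg0$, and in Picard rank one they obtain the following
formula.

\begin{theorem}\cite[Theorem 1.2]{BHL}\label{surfaces}
Let $X$ be a smooth complex projective surface whose Picard group is
generated by an ample class $A$, and let $e$ be the least positive integer
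such that $eA$ is effective. If $n\geq\max\{e^2A^2,\,p_a(eA)+1\}$, then the
nef cone of $X^{[n]}$ is spanned by $A_n$ and by
\begin{equation}\label{surfaceclass}
\frac12(K_X)_n+\left(\frac e2+\frac n{eA^2}\right)A_n-\delta.
\end{equation}
\end{theorem}

By adjunction, (\ref{surfaceclass}) is the class for which
(\ref{obstruction}) is an equality on the curves of least degree. Further
results on surfaces can be found in \cite{Ra} and \cite{BFPS}. The proof of
Theorem \ref{surfaces} locates the largest wall for the ideal sheaves
$\II_\Gamma$. The Bogomolov inequality excludes destabilizing objects of
higher rank, and the wall is then given by a line bundle $\OO_X(-C)$. Thus
it is essential that curves are divisors. Stability conditions are now
known to exist in every dimension \cite{Li}, \cite{CF}, but we know of no
computation of the corresponding wall, and of no analogue of Theorem
\ref{surfaces}, when $\dim X\geq3$.

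\smallskip
$\bullet$
We show that (\ref{obstruction}) is the only obstruction in every
dimension, as soon as $L$ is more positive than a multiple of $H$ of order
$\sqrt n$. No assumption on the singularities of $X$ or on the
characteristic is needed, and the result concerns the whole Hilbert scheme,
with all its components.

\begin{theorem}\label{main}
Let $X\subseteq\PP^r$ be a projective scheme with hyperplane class $H$.
There is a constant $c=c(X,H)$ with the following property. Let $n\geq1$,
and let $L\in\Pic(X)_\QQ$ be such that
\begin{equation}\label{range}
L-(12\sqrt n+c)H\quad\text{is nef.}
\end{equation}
Then the following conditions are equivalent.

\smallskip
1) $L_n-\delta$ is nef on $X^{[n]}$.

\smallskip
2) $L_n-\delta$ is semiample on $X^{[n]}$.

\smallskip
3) $L\cdot C\geq n+p_a(C)-1$ for every integral curve $C\subseteq X$ with
$\deg C<\sqrt{2n}$.

\smallskip
\noindent Moreover, $L_n-\delta$ is ample if and only if all the
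inequalities in 3) are strict.
\end{theorem}

The right hand side of (\ref{obstruction}) is linear in $n$, while
(\ref{range}) asks only for positivity of order $\sqrt n$. For this reason
the assumption (\ref{range}) disappears from the next two statements.

\begin{corollary}\label{ray}
Let $X$ be a projective scheme of positive dimension, and let $A$ be an
ample line bundle on $X$. Let $s$ be the least value of $A\cdot C$ on the
integral curves of $X$, and let $p$ be the largest arithmetic genus of an
integral curve with $A\cdot C=s$. If $n\gg0$, then $tA_n-\delta$ is nef if
and only if
$$
t\geq\frac{n+p-1}{s}.
$$
When equality holds, $tA_n-\delta$ is semiample and not ample.
\end{corollary}

\begin{corollary}\label{cone}
Let $X\subseteq\PP^r$ be a smooth projective variety with $\dim X\geq2$ and
$b_1(X)=0$. Assume that the closed cone of curves of $X$ is spanned by
finitely many integral curves, of degree at most $h$. If $n\gg0$, then the
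nef cone of $X^{[n]}$ consists of the classes $L_n-b\delta$, with
$L\in N^1(X)_\RR$ and $b\geq0$, such that
$$
L\cdot C\geq b\,(n+p_a(C)-1)\quad
\text{for every integral curve $C\subset X$ with $\deg C\leq 2h$.}
$$
This cone is rational polyhedral, and its rational classes with $b>0$ are
semiample. The closed cone of curves of $X^{[n]}$ is spanned by finitely
many rational curves.
\end{corollary}

The assumption on the cone of curves of $X$ holds for varieties of Picard
number one, for Fano varieties, for toric varieties and for Mori dream
spaces. Theorem \ref{main} comes from a statement about a single subscheme
$\Gamma$, which also describes the stable base locus
$\mathbf B(L_n-\delta)$ of classes far outside the nef cone.

\begin{theorem}\label{baselocus}
Let $X$, $c$, $n$ and $L$ be as in Theorem \ref{main}. Let $\Sigma(L)$ be
the set of all $\Gamma\in X^{[n]}$ for which there is a Cohen-Macaulay
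curve $C\subseteq X$ with
\begin{equation}\label{excess}
\deg C<\sqrt{2n}\quad\text{and}\quad
\length(\Gamma\cap C)>L\cdot C+1-p_a(C).
\end{equation}
Then $\mathbf B(L_n-\delta)\subseteq\Sigma(L)$, and these two sets contain
the same reduced subschemes $\Gamma$.
\end{theorem}

\smallskip
The proofs do not use Bridgeland stability. Given $\Gamma\notin\Sigma(L)$,
we construct a vector bundle $E$ of slope $L$ such that
$H^1(\II_\Gamma\otimes E)=0$. Then $\det E^{[n]}$ has a section which does
not vanish at $\Gamma$. This way of producing divisors is the {\it higher
rank interpolation} used on the plane in \cite{ABCH} and \cite{CH}; the
need for a higher rank version of $(n-1)$-very ampleness is pointed out in
\cite[Introduction]{BHL}. The construction has two steps. First we split
the ideal of $\Gamma$ by an exact sequence
$$
0\to\II_Y\to\II_\Gamma\to F\to0,
$$
where $\II_Y$ has regularity $O(\sqrt n)$ and $F$ is a pure sheaf of degree
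less than $\sqrt{2n}$ on a curve (Proposition \ref{tail}). This is a form
of the results on Hilbert functions of Davis \cite{Da}, of Bigatti,
Geramita and Migliore \cite{BGM}, and of Ahn and Migliore \cite{AM}. Next
we find $E$ with $H^1(F\otimes E)=0$ (Proposition \ref{theta}). Here we
follow the characterization of semistability by the vanishing of
cohomology, due to Faltings \cite{Fa} on smooth curves, and its extension
through Kronecker modules by \'Alvarez-C\'onsul and King \cite{ACK}. The
new point is an effective version for arbitrary rational slopes: the twists
in a resolution of $E$ grow only {\it linearly} with $\deg F$. It is this
bound which makes $H^1(\II_Y\otimes E)$ vanish as well.

\smallskip
We have not tried to optimize the constants in (\ref{range}). In
particular, for surfaces of Picard rank one, Theorem \ref{surfaces} has a
better lower bound on $n$ than the one which results from our proof.

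\smallskip
We work over an algebraically closed field $\kk$ of any characteristic. A
{\it curve} is a projective scheme of dimension $1$, its degree is taken
with respect to $H$, and $p_a(C)=1-\chi(\OO_C)$. The ideal sheaf of $Y$ in
$X$ is denoted by $\II_Y$. The number $b_1(X)$ is the first $\ell$-adic
Betti number; it vanishes if $H^1(\OO_X)=0$. We may and do assume $r\geq3$.

\section{Vector bundles adapted to a sheaf on a curve.}

The goal of this section is Proposition \ref{theta}. It starts from a sheaf
$F$ on a curve of $X$, possibly reducible and non reduced, and produces a
vector bundle $E$ on $X$ of prescribed slope with $H^1(F\otimes E)=0$. All
the estimates are obtained by projecting the curve onto a line. Lemmas
\ref{growth} and \ref{splitting} control the direct image, and Lemma
\ref{doubling} is the inequality from which $E$ is obtained by linear
algebra.

\begin{notations}\label{notations}
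$(i)$ Let $R$ be the homogeneous coordinate ring of $\PP^r$. Let $F$ be a
coherent sheaf on $X$ of dimension $\leq1$. For $L\in\Pic(X)_\QQ$ we denote
by $L\cdot F$ the degree of $L$ on the $1$-cycle of $F$, and we set
$$
\deg F=H\cdot F,\qquad \chi_L(F)=\chi(F)+L\cdot F.
$$
If $L$ is a line bundle, then $\chi_L(F)=\chi(F\otimes L)$. We call $F$
{\it pure} if it has no nonzero subsheaf of finite length. The zero sheaf
is pure.

\smallskip
$(ii)$ Let $F$ be pure of degree $d>0$. Its schematic support is a
Cohen-Macaulay curve $C$. Two linear forms $x,y$ with no common zero on $C$
define a finite morphism $\pi\colon C\to\PP^1$. Since $F$ is pure, we have
$$
\pi_*F\cong\bigoplus_{i=1}^d\OO_{\PP^1}(e_i-1),\qquad e_1\leq\dots\leq e_d.
$$
We call the $e_i$ the {\it splitting numbers} of $F$, or of $\pi_*F$. Thus
$\chi(F)=\sum e_i$, $h^0(F)=\sum\max\{e_i,0\}$, and $H^1(F)=0$ when
$e_1\geq0$. The same $\pi$ is used for the subquotients of $F$ and for
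their twists.

\smallskip
$(iii)$ Choose line bundles $D_1,\dots,D_\rho$ which form a basis of
$\Pic(X)$ modulo numerical equivalence. We fix once and for all an integer
$a\geq1$ such that:

\smallskip
(a) $aH+\sum t_jD_j$ is nef whenever $|t_j|\leq1$ for all $j$;

(b) $A(a)$ is $0$-regular for every nef line bundle $A$ on $X$;

(c) the homogeneous ideal of $X$ is generated in degrees $\leq a$.

\smallskip
\noindent Condition (b) can be met by Fujita's vanishing theorem: there is
an integer $j_0$ such that $H^i(A(j))=0$ for all $i>0$, all $j\geq j_0$ and
all nef $A$ (\cite{Fu}, \cite[Theorem 1.4.35 and Remark 1.4.36]{La}). The
constant of Theorem \ref{main} will be
$$
c=19a.
$$

\smallskip
$(iv)$ A sum of line bundles $G=A_1\oplus\dots\oplus A_g$, with $g\geq1$,
{\it approximates} $L\in\Pic(X)_\QQ$ if $\sum A_i=gL$ in $\Pic(X)_\QQ$ and
all the classes $aH\pm(A_i-L)$ are nef. In this case $G^\vee(m)$
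approximates $mH-L$. Moreover $A_i-A_l+2aH$ is nef for all $i,l$, so that
by (b)
\begin{equation}\label{gg}
\mathcal Hom(G,G(j))\ \text{is globally generated for every $j\geq3a$.}
\end{equation}
\end{notations}

\begin{lemma}\label{approx}
Every $L\in\Pic(X)_\QQ$ is approximated by some sum of line bundles.
\end{lemma}

\begin{proof}
Choose $g\geq1$ such that $gL$ is the class of a line bundle, and write
this line bundle as $T+\sum m_jD_j$, with $T$ numerically trivial. For
$i=1,\dots,g$ set $A_i=\sum_j\lfloor(m_j+i-1)/g\rfloor D_j$, and then add
$T$ to $A_1$. The integers $\lfloor(m_j+i-1)/g\rfloor$, $i=1,\dots,g$, have
sum $m_j$, and each differs from $m_j/g$ by less than $1$. Now apply (a).
\end{proof}

For $F=\OO_C$, the last inequality of the next lemma is the well known
bound $p_a(C)\leq\binom{d-1}2$. We deduce it from the strict growth of a
Hilbert function, as is done for that case in \cite[Lemmas 2.2--2.4]{DRS}.

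\begin{lemma}\label{growth}
Let $F$ be pure of degree $d>0$, and let $W\subseteq H^0(F)$ be a subspace
which generates $F$ outside a finite set. Then, for every $j\geq0$, the
$\OO_{\PP^1}$-submodule of $\pi_*F(j)$ generated by $R_jW$ has rank at
least $\min\{j+1,d\}$. Moreover
$$
\chi(F)\geq\frac{d(3-d)}2.
$$
\end{lemma}

\begin{proof}
Let $K$ be the function field of $\PP^1$, let $F_K$ be the generic stalk of
$\pi_*F$, and let $W_j\subseteq F_K$ be the $K$-span of $x^{-j}R_jW$. We
have $W_0\neq0$ and
$$
W_j\subseteq W_{j+1}=\sum_{z\in R_1}\frac zx\,W_j.
$$
The functions $z/x$ generate the generic stalk of the algebra
$\pi_*\OO_C$. So, if $W_j=W_{j+1}$, then $W_j$ is a submodule containing
$W$, and $W_j=F_K$. This proves the first claim. Consequently there is an
injective map $\bigoplus_{j=0}^{d-1}\OO_{\PP^1}(-j)\to\pi_*F$. Its cokernel
has finite length, hence $\chi(F)\geq\sum_{j=0}^{d-1}(1-j)=d(3-d)/2$.
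\end{proof}

\begin{lemma}\label{splitting}
Let $F$ be pure of degree $d>0$, and let $\mu$ be a real number.

\smallskip
1) If $\chi(F'')\geq\mu\deg F''$ for every pure quotient $F''$ of $F$, then
$e_1\geq\mu-\frac d2$.

\smallskip
2) If $\chi(F')\leq\mu\deg F'$ for every subsheaf $F'$ of $F$, then
$e_d\leq\mu+\frac d2$.
\end{lemma}

\begin{proof}
Suppose that $e_{j+1}\geq e_j+2$, and set
$\mathcal U=\bigoplus_{i>j}\OO_{\PP^1}(e_i-1)$. A linear form gives a map
$\pi_*F\to\pi_*F(1)$, which sends $\mathcal U$ into $\mathcal U(1)$ for
degree reasons. Hence $\mathcal U$ is a $\pi_*\OO_C$-submodule, that is,
$\mathcal U=\pi_*F'$ for a subsheaf $F'\subset F$. The quotient $F/F'$ is
pure, with splitting numbers $e_1,\dots,e_j$.

To prove 1), let $j$ be the first index with $e_{j+1}\geq e_j+2$, or $j=d$
if there is none. Then
$$
\mu j\leq e_1+\dots+e_j\leq j\left(e_1+\frac{j-1}2\right).
$$
To prove 2), let $j$ be the last such index, or $j=0$ if there is none.
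Then
$$
\mu(d-j)\geq e_{j+1}+\dots+e_d\geq(d-j)\left(e_d-\frac{d-j-1}2\right).
$$
\end{proof}

The following estimate is needed only for the last assertion of Theorem
\ref{baselocus}.

\begin{lemma}\label{subcurve}
Let $C\subseteq X$ be a Cohen-Macaulay curve of degree $d$, and let
$C'\subseteq C$ be either a reduced curve or the empty set. Let
$\mathcal K$ be the ideal of $C'$ in $C$. Then
$\chi(\mathcal K)\geq-d\deg\mathcal K$.
\end{lemma}

\begin{proof}
Set $d'=\deg C'$ and $e=\deg\mathcal K=d-d'$. The forms of degree $d'$
vanishing on $C'$ generate the ideal of $C'$ in $\PP^r$ at every point $q$
which is not a singular point of $C'$. This is Mumford's argument with
cones \cite{Mu}. Indeed, a general linear space of dimension $r-3$ misses
the join of $q$ and $C'$. The cone over $C'$ with this vertex is a
hypersurface of degree $\leq d'$. It avoids $q$ if $q\notin C'$. If
$q\in C'$, it is smooth at $q$, and its tangent space is a general
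hyperplane through the tangent line of $C'$.

Therefore the pure sheaf $\mathcal K(d')$ is generated by its sections
outside a finite set. Lemma \ref{growth} gives
$\chi(\mathcal K)\geq-ed'+e(3-e)/2\geq-ed$.
\end{proof}

\begin{lemma}\label{linalg}
Let $V$ and $W$ be finite dimensional vector spaces, and let
$\mathcal B\subseteq\Hom(V,W)$ be a subspace. Assume that
$\dim\mathcal B(T)\geq\dim T$ for every subspace $T\subseteq V$, where
$\mathcal B(T)$ is the span of the images of $T$. Then, for some $N\geq1$,
there is an $N\times N$ matrix with entries in $\mathcal B$ which defines
an injective map $V^N\to W^N$.
\end{lemma}

\begin{proof}
When $\dim V=\dim W$, this is a known consequence of the description of the
semi-invariants of the Kronecker quiver \cite{DW}, \cite{DZ}, \cite{SV}.
See \cite[\S1.2 and \S1.3]{IQS} for the statement in this form, in any
characteristic. In general we have $e=\dim W-\dim V\geq0$. The subspace
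$\mathcal B\oplus\Hom(\kk^e,W)$ of $\Hom(V\oplus\kk^e,W)$ still satisfies
the assumption, because it carries every subspace not contained in $V$ onto
$W$. Apply the previous case and restrict to $V^N$.
\end{proof}

We can now state the result of this section.

\begin{proposition}\label{theta}
Let $F$ be a pure sheaf of degree $d\geq0$ on $X$, and let
$L\in\Pic(X)_\QQ$. Assume that $\chi_L(F'')\geq0$ for every pure quotient
$F''$ of $F$. Let $G$ approximate $L$, and set $m=8a+3d$. Then, for some
$N\geq1$, there is an exact sequence of vector bundles on $X$
\begin{equation}\label{resolution}
0\to G(-2m)^{N}\to G(-m)^{2N}\to E\to0
\end{equation}
such that $H^1(F\otimes E)=0$.
\end{proposition}

Its proof rests on the following lemma, which will be applied to the dual
of $F$.

\begin{lemma}\label{doubling}
Let $P$ be a pure sheaf of degree $d>0$, and set $m=8a+3d$. Let
$G=A_1\oplus\dots\oplus A_g$ approximate $\Lambda\in\Pic(X)_\QQ$, and
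assume that
\begin{equation}\label{slope}
\chi_\Lambda(P')\leq m\deg P'\quad\text{for every subsheaf $P'\subseteq P$.}
\end{equation}
For a subspace $U\subseteq H^0(P\otimes G)$ and for $j\geq0$, let
$U_j\subseteq H^0(P\otimes G(j))$ be the span of the images of $U$ under
$\Hom(G,G(j))$. Then
$$
\dim U_m\geq2\dim U.
$$
\end{lemma}

\begin{proof}
We may assume $U\neq0$. The components of the elements of $U$ are maps
$A_i^{-1}\to P$. Let $P'\subseteq P$ be the sum of their images, and set
$d'=\deg P'$. We have
$$
U\subseteq U_0,\qquad R_1U_j\subseteq U_{j+1},\qquad
U_j\subseteq H^0(P'\otimes G(j)).
$$
Let $r_j$ be the rank of the $\OO_{\PP^1}$-submodule of
$\pi_*(P'\otimes G)(j)$ generated by $U_j$. Then
$r_0\leq r_1\leq\dots\leq gd'$. Set
$$
\kappa=gd'-r_0,\qquad\theta=3a+d=\frac m2-a-\frac d2.
$$
It is enough to prove the two inequalities
\begin{equation}\label{sandwich}
\dim U_m-\dim U_0\ \geq\ mgd'-\kappa\theta\ \geq\ \dim U_0.
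\end{equation}

\smallskip
{\bf Step 1.} {\it The first inequality of (\ref{sandwich}).}

\smallskip
The space $U_{3a}$ is stable under the projections of $G(3a)$ onto its
summands. So it is a direct sum of subspaces of the spaces
$H^0(P'\otimes A_i(3a))$. By (\ref{gg}) and by the definition of $P'$, the
$i$-th subspace generates the sheaf $P'\otimes A_i(3a)$. Applying Lemma
\ref{growth} to each of these sheaves, we get
$$
r_j=gd'\quad\text{for every $j\geq\theta$.}
$$
Now let $j\geq1$, and let $\lambda\in\langle x,y\rangle$ be the equation of
a general point of $\PP^1$. The image of $U_j$ in the fibre of
$\pi_*(P'\otimes G)(j)$ at this point has dimension $r_j$, and the kernel
contains $\lambda U_{j-1}\cong U_{j-1}$. Hence
$\dim U_j-\dim U_{j-1}\geq r_j$. Summing over $j$ we obtain
$$
\dim U_m-\dim U_0\geq\sum_{j=1}^mr_j\geq mgd'-\kappa\theta.
$$

\smallskip
{\bf Step 2.} {\it The second inequality of (\ref{sandwich}).}

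\smallskip
On the subsheaves of $P'$, the function $\chi_\Lambda-\frac m2\deg$ takes
values in a discrete subgroup of $\QQ$, and it is bounded above by
(\ref{slope}). Let $P_+$ be a subsheaf at which it is maximal, and set
$P_-=P'/P_+$ and $d_\pm=\deg P_\pm$. By maximality, this function is
$\geq0$ on the quotients of $P_+$, and $\leq0$ on the subsheaves of $P_-$.
In particular $P_-$ is pure. For every sheaf $Q$ of dimension $\leq1$ we
have $|\chi(Q\otimes A_i)-\chi_\Lambda(Q)|\leq a\deg Q$. So Lemma
\ref{splitting}, applied to the sheaves $P_\pm\otimes A_i$, shows that:

\smallskip
$\bullet$ the splitting numbers of $\mathcal P_+=\pi_*(P_+\otimes G)$ are
at least $\frac m2-a-\frac d2=\theta$;

\smallskip
$\bullet$ the splitting numbers of $\mathcal P_-=\pi_*(P_-\otimes G)$ are
at most $\frac m2+a+\frac d2\leq m$.

\smallskip
Let $\mathcal U\subseteq\pi_*(P'\otimes G)$ be the subsheaf generated by
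$U_0$, let $\mathcal U_+=\mathcal U\cap\mathcal P_+$, and let
$\mathcal U_-$ be the image of $\mathcal U$ in $\mathcal P_-$. Write the
rank of $\mathcal U_\pm$ as $gd_\pm-\kappa_\pm$. Then $\kappa_\pm\geq0$ and
$\kappa_++\kappa_-=\kappa$.

We can choose $\kappa_+$ of the line bundle summands of $\mathcal P_+$ in
such a way that their sum meets $\mathcal U_+$ only in zero. Each of them
has at least $\theta$ independent sections. Since $H^1(\mathcal P_+)=0$,
using (\ref{slope}) we get
$$
h^0(\mathcal U_+)\leq h^0(\mathcal P_+)-\kappa_+\theta
=g\chi_\Lambda(P_+)-\kappa_+\theta\leq mgd_+-\kappa_+\theta.
$$
The splitting numbers of the subsheaf $\mathcal U_-\subseteq\mathcal P_-$
are at most $m$. Hence
$$
h^0(\mathcal U_-)\leq m(gd_--\kappa_-)\leq mgd_--\kappa_-\theta.
$$
Adding up, we find
$\dim U_0\leq h^0(\mathcal U)\leq mgd'-\kappa\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
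Set $G'=G^\vee(m)$ and $\Lambda=mH-L$, so that $G'$ approximates $\Lambda$.
Let $g$ be the rank of $G$. We look for $E$ as the dual of the kernel of a
surjective map
$$
\varphi\colon (G')^{2N}\to G'(m)^N.
$$
The matrices of size $Ng\times2Ng$ which do not have maximal rank form a
subset of codimension $Ng+1$. By (\ref{gg}) and a count of dimensions, a
general $\varphi$ is therefore surjective as soon as $N\geq\dim X$. This
settles the case $F=0$.

Assume $d>0$. Let $C$ be the schematic support of $F$, and set
$P=\mathcal Hom(F,\omega_C)$. The functor $\mathcal Hom(-,\omega_C)$ is an
exact duality on the pure sheaves on $C$. It preserves the $1$-cycle and
changes the sign of $\chi$. If $P'\subseteq P$ and $P/P'$ is pure, then
$P'$ is the dual of a pure quotient $F''$ of $F$, and
$$
\chi_\Lambda(P')=m\deg P'-\chi_L(F'')\leq m\deg P'.
$$
Every subsheaf of $P$ has finite colength in one of this kind. Thus
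(\ref{slope}) holds.

Set $V=H^0(P\otimes G')^2$ and $W=H^0(P\otimes G'(m))$, and let
$\mathcal B$ be the image of $\Hom((G')^2,G'(m))$ in $\Hom(V,W)$. Given
$T\subseteq V$, let $U\subseteq H^0(P\otimes G')$ be the sum of the two
projections of $T$. Then $T\subseteq U^2$ and $\mathcal B(T)=U_m$. By Lemma
\ref{doubling},
$$
\dim\mathcal B(T)\geq2\dim U\geq\dim T.
$$
By Lemma \ref{linalg}, for some $N$ there is a map $\varphi$ such that
$H^0(P\otimes\varphi)$ is injective. Taking direct sums we may assume
$N\geq\dim X$. Injectivity is an open condition on $\varphi$, so we may
also assume that $\varphi$ is surjective. The bundle
$E=(\ker\varphi)^\vee$ fits into (\ref{resolution}), and by Serre duality
on $C$ we have
$$
H^1(F\otimes E)^\vee\cong H^0(P\otimes\ker\varphi)
=\ker H^0(P\otimes\varphi)=0.
$$
\end{proof}

\section{Nef divisors on the Hilbert scheme of a variety.}

Here we prove the results announced in the Introduction. Proposition
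\ref{tail} reduces the ideal of a finite scheme to a sheaf on a curve.
Combined with Proposition \ref{theta}, it gives the interpolation statement
of Proposition \ref{interpolation}, which is the source of all our
sections. In the opposite direction, Lemma \ref{pencil} provides the curves
in $X^{[n]}$ on which a class can be negative. Proposition \ref{NS} extends
the numerical part of Fogarty's theorem to higher dimension, and is used
only for Corollary \ref{cone}. We give these four statements first, and
then the proofs. Notations \ref{notations} remain in force.

\begin{proposition}\label{tail}
Let $\Gamma\subseteq X$ be a subscheme of length $n\geq1$. There is a
closed subscheme $Y$ of dimension $\leq1$, with
$\Gamma\subseteq Y\subseteq X$, such that:

\smallskip
1) the ideal sheaf of $Y$ in $\PP^r$ is $v$-regular, for some integer
$v<a+2\sqrt{2n}$;

\smallskip
2) the sheaf $F=\II_\Gamma/\II_Y$ is pure, of degree $d<\sqrt{2n}$.
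\end{proposition}

\begin{proposition}\label{interpolation}
Let $\Gamma\subseteq X$ be a subscheme of length $n\geq1$, and let
$L\in\Pic(X)_\QQ$ be such that
\begin{equation}\label{weakrange}
L-(8\sqrt{2n}+19a)H\quad\text{is nef.}
\end{equation}
Assume that $\length(\Gamma\cap C)\leq\chi_L(\OO_C)$ for every
Cohen-Macaulay curve $C\subseteq X$ with $\deg C<\sqrt{2n}$. Then there is
a vector bundle $E$ on $X$, of positive rank, such that
$$
\det E=(\operatorname{rk}E)\,L\ \text{ in $\Pic(X)_\QQ$}\qquad\text{and}\qquad
H^1(\II_\Gamma\otimes E)=0.
$$
Moreover $\Gamma\notin\mathbf B(L_n-\delta)$.
\end{proposition}

Since $c=19a$ and $8\sqrt2<12$, condition (\ref{range}) implies
(\ref{weakrange}), for $L$ and also for $L-\epsilon H$ with $\epsilon>0$
small.

\begin{lemma}\label{pencil}
Let $\Gamma\subset X$ be a set of $n$ distinct points, let $C\subseteq X$
be a reduced curve, and let $D$ be the set of the points of $\Gamma$ which
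are smooth points of $C$. Assume that some $f\in H^0(\OO_C(D))$, viewed as
a rational function, is non constant on every component of $C$. Then there
is a non constant morphism $B=\PP^1\to X^{[n]}$, whose image contains
$\Gamma$, such that
$$
L_n\cdot B=L\cdot C\quad\text{for every $L$},\qquad
\delta\cdot B=\#(\Gamma\cap C)-\chi(\OO_C).
$$
In particular, every integral curve $C$ with $p_a(C)<n$ gives such a
morphism with $L_n\cdot B=L\cdot C$ and $\delta\cdot B=n+p_a(C)-1$.
\end{lemma}

\begin{proposition}\label{NS}
Let $X$ be a smooth projective variety with $\dim X\geq2$ and $b_1(X)=0$,
and let $n\geq2$. Then the map $(L,b)\mapsto L_n-b\delta$ is an isomorphism
$$
N^1(X)_\RR\oplus\RR\to N^1(X^{[n]})_\RR.
$$
If $L_n-b\delta$ is nef, then $b\geq0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $M$ be the homogeneous coordinate ring of $\Gamma$ in $\PP^r$, and let
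$x$ be a linear form which vanishes at no point of $\Gamma$. It is not a
zero divisor in $M$, and the numbers $h_j=\dim(M/xM)_j$ have sum $n$. Let
$w\geq1$ be the least integer with $h_w\leq w$. Since $h_j\geq j+1$ for
$0\leq j<w$, we have $w(w+1)/2\leq n$, and so
$$
w<\sqrt{2n}.
$$
We use the following case of Green's hyperplane restriction theorem
(\cite{Gr}, \cite[Theorem 4.2.12]{BH}): if a standard graded algebra over
an infinite field has dimension at most $w$ in degree $w$, then its
quotient by a general linear form vanishes in degree $w$. Thus, for a
general linear form $y$, the ring $M$ is generated in degrees $<w$ as a
module over $S=\kk[x,y]$. This module has depth $1$ and dimension $1$, so
its minimal resolution has the form
$$
0\to\bigoplus_{i=1}^lS(-\beta_i)\to\bigoplus_{i=1}^lS(-\alpha_i)\to M\to0,
\qquad\alpha_i<w.
$$
The resolution stays exact modulo $x$. Looking at the degree $w$ we find
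$$
\#\{i\,:\,\beta_i>w\}=h_w\leq w.
$$
Set $u=\max\{a,w\}$. One of the $w+1$ integers $u+1,\dots,u+w+1$ is then
different from all the $\beta_i$. Call it $v+1$, so that
$u\leq v\leq a+2w$. Let $M'$ be the cokernel of the map
$\bigoplus_{\beta_i\leq v}S(-\beta_i)\to\bigoplus S(-\alpha_i)$. We have an
exact sequence of $S$-modules
\begin{equation}\label{truncation}
0\to\Phi\to M'\to M\to0,\qquad\Phi=\bigoplus_{\beta_i\geq v+2}S(-\beta_i).
\end{equation}
The rank $d$ of $\Phi$ is at most $w$, and $M'_j=M_j$ for $j\leq v+1$.

\smallskip
{\bf Claim.} {\it $M'=R/J$ for a homogeneous ideal $J$, and $M'\to M$ is
the natural map.}

\smallskip
{\it Proof of the Claim.} The generators and the relations of $M'$ have
degree $\leq v$, and $M'(1)\to M(1)$ is bijective in degrees $\leq v$.
Hence the multiplication by a linear form $z$ on $M$ lifts in a unique way
to a graded $S$-linear map $\tilde z\colon M'\to M'(1)$. By uniqueness,
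$\tilde z$ depends linearly on $z$, and $\tilde x=x$, $\tilde y=y$. The
commutator of two of these lifts sends the generators of $M'$ to elements
of $\Phi$ of degree at most $w+1\leq v+1$, so it is zero. Thus $M'$ is a
graded $R$-module, and $M'\to M$ is $R$-linear. The $R$-submodule generated
by $1\in M'_0=M_0$ maps onto $M$. So it contains $M'_j$ for $j\leq v+1$,
and therefore it equals $M'$. The Claim is proved.

\smallskip
Let $Y\supseteq\Gamma$ be the subscheme defined by $J$. The ideal $J$
agrees with the ideal of $\Gamma$ in degrees $\leq v+1$. Since $v\geq a$,
it contains the ideal of $X$, i.e. $Y\subseteq X$. As $M'$ is finite over
$S$, the forms $x,y$ define a finite morphism $\pi\colon Y\to\PP^1$. By
(\ref{truncation}), $\pi_*F$ is the sheaf associated with $\Phi$, which is
locally free of rank $d$. This proves 2). Finally, the resolution which
defines $M'$ shows that its regularity over $S$ is at most $v-1$. The local
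cohomology of $M'$ is the same over $S$ and over $R$. Hence $R/J$ has
regularity at most $v-1$ over $R$, and 1) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interpolation}]
Take $Y$, $v$, $F$ and $d$ as in Proposition \ref{tail}.

Let $F''\neq0$ be a pure quotient of $F$. Then $F''=\II_\Gamma/\II_{Y''}$
for a scheme $Y''$ with $\Gamma\subset Y''\subseteq Y$. Let $C$ be the
Cohen-Macaulay curve obtained from $Y''$ by removing the isolated and the
embedded points. The kernel of $\OO_{Y''}\to\OO_C$ has finite length, so it
meets $F''$ only in zero. We get an exact sequence
$$
0\to F''\to\OO_C\to\OO_{\Gamma\cap C}\to0.
$$
Thus $\deg C\leq d<\sqrt{2n}$, and by assumption
$$
\chi_L(F'')=\chi_L(\OO_C)-\length(\Gamma\cap C)\geq0.
$$
Choose $G=A_1\oplus\dots\oplus A_g$ approximating $L$ (Lemma \ref{approx}),
and set $m=8a+3d$. Proposition \ref{theta} gives a bundle $E$ with a
resolution (\ref{resolution}) and with
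\begin{equation}\label{vanF}
H^1(F\otimes E)=0.
\end{equation}
The rank of $E$ is $Ng$, and
$\det E=2Ng(L-mH)-Ng(L-2mH)=NgL$.

\smallskip
{\bf Claim.} {\it If $A$ is a line bundle on $X$ such that $A(-v)$ is
$0$-regular, then $H^i(\II_Y\otimes A)=0$ for every $i\geq1$.}

\smallskip
{\it Proof of the Claim.} Viewed as a sheaf on $\PP^r$, $A$ has a linear
resolution \cite[Proposition 1.8.8]{La}
$$
\dots\to\OO_{\PP^r}(v-2)^{n_2}\to\OO_{\PP^r}(v-1)^{n_1}\to
\OO_{\PP^r}(v)^{n_0}\to A\to0.
$$
Let $\mathcal J$ be the ideal sheaf of $Y$ in $\PP^r$. Tensor the
resolution with $\mathcal J$, and compose with the surjection
$\mathcal J\otimes A\to\II_Y\otimes A$. We obtain a complex
$$
\dots\to\mathcal J(v-2)^{n_2}\to\mathcal J(v-1)^{n_1}\to
\mathcal J(v)^{n_0}\to\II_Y\otimes A\to0.
$$
The map to $\II_Y\otimes A$ is onto, and the complex is exact outside $Y$,
which has dimension $\leq1$. Since $\mathcal J$ is $v$-regular,
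$H^{i+j}(\mathcal J(v-j))=0$ for $i\geq1$ and $j\geq0$. The homology
sheaves of the complex have no cohomology in degree $\geq2$. Breaking the
complex into short exact sequences gives the Claim (see
\cite[Proposition B.1.2]{La}).

\smallskip
We have $2m+v+2a<19a+8\sqrt{2n}$. By (\ref{weakrange}), the class
$$
A_i-(2m+v+a)H=\left[A_i-L+aH\right]+\left[L-(2m+v+2a)H\right]
$$
is nef. By condition (b) of Notations \ref{notations}, $A_i(-2m-v)$ is
$0$-regular. So the Claim applies to $A_i(-2m)$, and also to $A_i(-m)$. The
sequence (\ref{resolution}) stays exact after tensoring with $\II_Y$, and
we deduce
$$
H^1(\II_Y\otimes E)=0.
$$
Together with (\ref{vanF}) and the sequence
$0\to\II_Y\to\II_\Gamma\to F\to0$, this gives $H^1(\II_\Gamma\otimes E)=0$.

Hence $H^0(E)\to H^0(E|_\Gamma)$ is onto. So $E^{[n]}$ is generated by
global sections at the point $\Gamma$, and $\det E^{[n]}$ has a section
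which does not vanish there. The functor $E\mapsto E^{[n]}$ is exact on
vector bundles. From (\ref{resolution}) and (\ref{taut}) we get
$$
\det E^{[n]}=2Ng(L_n-mH_n-\delta)-Ng(L_n-2mH_n-\delta)=Ng(L_n-\delta)
$$
in $\Pic(X^{[n]})_\QQ$. Therefore $\Gamma\notin\mathbf B(L_n-\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pencil}]
Let $B$ be any smooth projective curve mapping to $X^{[n]}$, and let
$Z\subseteq X\times B$ be the corresponding family. The Riemann-Roch
theorem on $B$ gives
\begin{equation}\label{degrees}
L_n\cdot B=L\cdot Z,\qquad\delta\cdot B=n\chi(\OO_B)-\chi(\OO_Z).
\end{equation}

Take $B=\PP^1$, with coordinates $\tau_0,\tau_1$. Let
$\mathcal D\subset C\times B$ be the zero scheme of the section
$\tau_0\cdot1+\tau_1\cdot f$ of $\OO_C(D)\boxtimes\OO_B(1)$. This section
does not vanish identically on any component of any fibre over $B$. So
$\mathcal D$ is finite and flat over $B$, and its fibre at $\tau_1=0$ is
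$D$. We have $L\cdot\mathcal D=L\cdot C$. Since
$\OO_C(-D)\boxtimes\OO_B(-1)$ has no cohomology, we also have
$\chi(\OO_{\mathcal D})=\chi(\OO_C)$.

Set $\mathcal D'=(\Gamma\setminus D)\times B$ and
$Z=\mathcal D\cup\mathcal D'$. Let $q\in\Gamma\setminus D$. If $q\notin C$,
then $\{q\}\times B$ is disjoint from $\mathcal D$. If $q\in C$, it meets
$\mathcal D$ in one reduced point, where $\tau_1\neq0$. The exact sequence
$$
0\to\OO_Z\to\OO_{\mathcal D}\oplus\OO_{\mathcal D'}\to
\OO_{\mathcal D\cap\mathcal D'}\to0
$$
shows that $Z$ is flat over $B$, that its fibre at $\tau_1=0$ is $\Gamma$,
and that $\chi(\OO_Z)=\chi(\OO_C)+\#(\Gamma\setminus C)$. The formulas now
follow from (\ref{degrees}), and the morphism is non constant because
$H_n\cdot B>0$.

For the last assertion, let $\Gamma=D$ consist of $n$ smooth points of $C$,
and note that $h^0(\OO_C(D))\geq n+1-p_a(C)\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NS}]
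By (\ref{degrees}), the numerical class of $L_n$ depends only on that of
$L$. We use two kinds of {\it test curves} in $X^{[n]}$.

\smallskip
$\bullet$ Type I. Given a smooth curve $B\to X$, one point moves along $B$,
and $n-1$ distinct points are fixed outside the image of $B$. Here
$L_n\cdot B=L\cdot B$ and $\delta\cdot B=0$.

\smallskip
$\bullet$ Type II. A scheme of length $2$ is supported at a fixed point
$q$, its direction moves along a line $B$ of $\PP(T_qX)$, and $n-2$ other
distinct points are fixed. Here $L_n\cdot B=0$. Moreover
$\OO_X^{[n]}|_B\cong\OO_B^{n-1}\oplus\OO_B(1)$, so $\delta\cdot B=-1$.

\smallskip
These numbers prove the injectivity and the last assertion. For the
surjectivity we use \'etale cohomology with coefficients in $\QQ_\ell$,
omitting Tate twists.

\smallskip
{\bf Claim.} {\it For every $n\geq1$ the scheme $X^{[n]}$ is connected, and
a class $\xi\in H^2(X^{[n]})$ of degree zero on all test curves has degree
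zero on all curves.}

\smallskip
{\it Proof of the Claim.} If $n=1$, every curve is of Type I. Let $n\geq2$,
and argue by induction. Set $T=X^{[n-1]}\times X$, let
$\mathcal Z\subset T$ be the universal subscheme, and let
$$
\sigma\colon T'=\operatorname{Proj}\operatorname{Sym}\II_{\mathcal Z}\to T.
$$
As in the case of surfaces \cite{ES}, a point of $T'$ over $(\Gamma',q)$ is
a quotient of $\II_{\Gamma'}$ of length $1$ supported at $q$, and its
kernel is the ideal of a scheme of length $n$. This defines a surjective
morphism $\psi\colon T'\to X^{[n]}$. Outside $\mathcal Z$ the map $\sigma$
is an isomorphism, and $\psi(\Gamma',q)=\Gamma'\cup\{q\}$. Since
$\dim X\geq2$, the fibres of $\sigma$ over $\mathcal Z$ are projective
spaces of positive dimension. In particular $T'$ and $X^{[n]}$ are
connected. The scheme $\mathcal Z$ is connected too: it is finite and flat
over $X^{[n-1]}$, and some fibre consists of a single point.

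By proper base change, $\sigma_*\QQ_\ell=\QQ_\ell$,
$R^1\sigma_*\QQ_\ell=0$, and $R^2\sigma_*\QQ_\ell$ is the constant sheaf on
$\mathcal Z$ generated by $c_1(\OO_{T'}(1))$. If $\Gamma'$ is reduced and
$q\in\Gamma'$, then $\psi$ maps the lines of $\sigma^{-1}(\Gamma',q)$ to
curves of Type II. As $\mathcal Z$ is connected, the image of $\psi^*\xi$
in $H^0(R^2\sigma_*\QQ_\ell)$ is zero. By the Leray spectral sequence,
$\psi^*\xi$ comes from $H^2(T)$. Since $b_1(X)=0$, the K\"unneth formula
gives
$$
\psi^*\xi=\sigma^*(\xi'+\xi''),\qquad
\xi'\in H^2(X^{[n-1]}),\quad\xi''\in H^2(X).
$$
The curves of Type I show that $\xi''$ has degree zero on all curves of
$X$. If $B'$ is a test curve in $X^{[n-1]}$ and $q\in X$ is general, then
$B'\times\{q\}$ misses $\mathcal Z$ and gives a test curve in $X^{[n]}$.
Hence $\xi'\cdot B'=0$, and by induction $\xi'$ has degree zero on all
curves. So the same holds for $\psi^*\xi$, and also for $\xi$, because
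$\psi$ is proper and surjective. The Claim is proved.

\smallskip
Now let $\mathcal L$ be a line bundle on $X^{[n]}$. The curves of Type II
form a connected family, so $\mathcal L$ has the same degree $b$ on all of
them. Let $\Omega\subseteq X^{n-1}$ be the open set of tuples of distinct
points. The pull-back of $\mathcal L$ to the open set of $n$-tuples of
distinct points extends to a line bundle on the smooth variety
$\Omega\times X$. The restrictions of this extension to the fibres over
$\Omega$ all have the same numerical class $L$. Then
$\mathcal L-L_n+b\delta$ has degree zero on all test curves, and by the
Claim it is numerically trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is clear that 2) implies 1). If $C$ is integral of degree
$d<\sqrt{2n}$, then by Lemma \ref{growth}
\begin{equation}\label{smallgenus}
p_a(C)\leq\binom{d-1}2<n.
\end{equation}
So Lemma \ref{pencil} shows that 1) implies 3), and that the inequalities
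in 3) are strict when $L_n-\delta$ is ample.

\smallskip
We prove that 3) implies 2), using only (\ref{weakrange}). Let
$C\subseteq X$ be a Cohen-Macaulay curve of degree $d<\sqrt{2n}$. If $C$ is
integral, then 3) says that $\chi_L(\OO_C)\geq n$. If not, then $d\geq2$,
and the cycle of $C$ is a sum of at least two integral curves, possibly
equal. By 3) we have $L\cdot C\geq2(n-1)$, and by Lemma \ref{growth}
$$
\chi_L(\OO_C)\geq2(n-1)+\frac{3d}2-\frac{d^2}2>2(n-1)+3-n>n.
$$
Thus Proposition \ref{interpolation} applies to every $\Gamma\in X^{[n]}$.
Hence $\mathbf B(L_n-\delta)$ is empty, i.e. $L_n-\delta$ is semiample.

\smallskip
Finally, assume that the inequalities in 3) are strict. The numbers
$L\cdot C$ have bounded denominators, and the degrees of the curves in 3)
are bounded. So, for a small rational $\epsilon>0$, the class
$L-\epsilon H$ satisfies both 3) and (\ref{weakrange}). Hence
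$L_n-\delta-\epsilon H_n$ is nef. On the other hand, $L_n$ is nef by
(\ref{degrees}), and $jH_n-\delta$ is very ample for $j\gg0$, since it
gives Grothendieck's embedding of $X^{[n]}$ in a Grassmannian. Hence
$L_n-\delta+jH_n$ is ample. The class $L_n-\delta$ is a combination of
these two classes with positive coefficients, so it is ample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ray}]
Embed $X$ by a multiple $H$ of $A$, and set $t_0=(n+p-1)/s$. For $n\gg0$
the class $L=t_0A$ satisfies (\ref{range}). We check condition 3) of
Theorem \ref{main} for an integral curve $C$ with $\deg C<\sqrt{2n}$. If
$A\cdot C=s$, it holds by the definition of $p$. If $s<A\cdot C<2s$, then
$p_a(C)$ is bounded independently of $n$, and
$L\cdot C\geq(1+\frac1s)(n-1)$, so it holds for $n\gg0$. If
$A\cdot C\geq2s$, then $L\cdot C\geq2(n-1)\geq n+p_a(C)-1$ by
(\ref{smallgenus}). Therefore $t_0A_n-\delta$ is semiample. Since $A_n$ is
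nef, $tA_n-\delta$ is nef for $t\geq t_0$.

Conversely, for $n>p$ apply Lemma \ref{pencil} to an integral curve with
$A\cdot C=s$ and $p_a(C)=p$. It gives a curve in $X^{[n]}$ on which
$tA_n-\delta$ has degree $s(t-t_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
Take $n$ so large that
$$
\sqrt{2n}>2h\qquad\text{and}\qquad\frac{n-1}h\geq12\sqrt n+c.
$$
By Proposition \ref{NS}, every class on $X^{[n]}$ can be written in a
unique way as $L_n-b\delta$. Let $\mathcal N$ be the cone described in the
statement. The integral curves of degree $\leq2h$ have finitely many
numerical classes \cite[Example 1.4.31]{La} and finitely many genera. So
$\mathcal N$ is rational polyhedral. Each inequality which defines
$\mathcal N$ says that $L_n-b\delta$ is non negative on a rational curve:
either a test curve of Type II or, in view of (\ref{smallgenus}), a curve
given by Lemma \ref{pencil}. In particular, the nef cone is contained in
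$\mathcal N$.

Conversely, let $L_n-\delta\in\mathcal N$, with $L\in\Pic(X)_\QQ$. On each
of the curves which span the cone of curves of $X$, the class $L$ has
degree at least $n-1$, and $H$ has degree at most $h$. Hence
$L-\frac{n-1}hH$ is nef, and (\ref{range}) holds. If $C$ is integral and
$2h<\deg C<\sqrt{2n}$, then by (\ref{smallgenus})
$$
L\cdot C\geq2(n-1)\geq n+p_a(C)-1.
$$
So $L_n-\delta$ is semiample by Theorem \ref{main}. The positive multiples
of these classes are dense in $\mathcal N$. Therefore $\mathcal N$ is the
nef cone. By duality, the rational curves above span the closed cone of
curves of $X^{[n]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{baselocus}]
The inclusion $\mathbf B(L_n-\delta)\subseteq\Sigma(L)$ is Proposition
\ref{interpolation}. Let $\Gamma\in\Sigma(L)$ be reduced. Among the
Cohen-Macaulay curves satisfying (\ref{excess}), choose one, $C$, of least
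degree $d$. Since $d<\sqrt{2n}$, the class $L-8dH$ is nef. So, if
$C'\subseteq C$ is a reduced curve or is empty, Lemma \ref{subcurve} gives
\begin{equation}\label{drop}
\chi_L(\OO_C)-\chi_L(\OO_{C'})\geq7d\,(d-\deg C').
\end{equation}
As $\Gamma$ is reduced, $\Gamma\cap C=\Gamma\cap C_{\mathrm{red}}$. By
(\ref{drop}), $C_{\mathrm{red}}$ also satisfies (\ref{excess}). By
minimality it has degree $d$. Since $C$ is Cohen-Macaulay, it follows that
$C$ is reduced.

Let $C_i$ be a component of $C$, of degree $d_i$, and let $C'$ be the union
of the other components. By minimality,
$\#(\Gamma\cap C')\leq\chi_L(\OO_{C'})$. Hence, by (\ref{drop}), more than
$7dd_i$ points of $\Gamma$ lie on $C_i\setminus C'$. The curve $C_i$ has at
most $p_a(C_i)\leq dd_i$ singular points. So the set $D$ of Lemma
\ref{pencil} has more than $6dd_i$ points on $C_i$. Choose one of them,
$q_i$, for every $i$, and set $\mathcal M=\OO_C(D-\sum q_i)$.

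A nonzero pure quotient of $\mathcal M$ is the restriction of $\mathcal M$
to a union $C''$ of components of $C$. If $d''=\deg C''$, Lemma
\ref{growth} gives
$$
\chi(\mathcal M|_{C''})\geq6dd''+\frac{d''(3-d'')}2\geq\frac d2\,d''.
$$
By Lemma \ref{splitting}, the splitting numbers of $\mathcal M$ are non
negative, so $H^1(\mathcal M)=0$. Consequently some $f\in H^0(\OO_C(D))$
has a pole at every $q_i$, and is non constant on every component. Lemma
\ref{pencil} now gives an irreducible curve through $\Gamma$ on which
$L_n-\delta$ has degree
$$
\chi_L(\OO_C)-\#(\Gamma\cap C)<0.
$$
This curve is contained in $\mathbf B(L_n-\delta)$, and so is $\Gamma$.
\end{proof}

\begin{remark}\label{finalremark}
$(i)$ Let $X$ be a very general complex hypersurface of dimension $\geq3$,
whose degree $e$ is large with respect to the dimension. Chen, Church and
Zhao proved that every curve on $X$ has degree at least $e$ \cite{CCZ}. The
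plane sections show that $s=e$ and $p=\binom{e-1}2$. By Corollary \ref{ray}
and Proposition \ref{NS}, for $n\gg0$ the nef cone of $X^{[n]}$ is spanned
by
$$
H_n\qquad\text{and}\qquad\left(\frac ne+\frac{e-3}2\right)H_n-\delta.
$$

\smallskip
$(ii)$ By (\ref{degrees}), Corollary \ref{ray} can be read as a bound for
the genus. Let $n\gg0$, let $B$ be any smooth projective curve, of genus
$\gamma$, and let $Z\subset X\times B$ be a subscheme which is finite and
flat of degree $n$ over $B$. Then
$$
p_a(Z)\leq n(\gamma-1)+1+\frac{n+p-1}s\,A\cdot Z.
$$
Equality holds for the pencils on the integral curves with $A\cdot C=s$ and
$p_a(C)=p$. For $X=\PP^1$ this is the Castelnuovo-Severi inequality.

\smallskip
$(iii)$ In Corollary \ref{cone}, the smoothness of $X$ and the vanishing of
$b_1(X)$ serve only to ensure that the classes $L_n$ and $\delta$ span
$N^1(X^{[n]})_\RR$. Without them, the same proof describes the intersection
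of the nef cone with the span of these classes.

\smallskip
$(iv)$ The rational curves of Lemma \ref{pencil} are built from reduced
schemes. We do not claim that the non reduced schemes of $\Sigma(L)$ lie in
$\mathbf B(L_n-\delta)$. It would be interesting to decide whether this is
true at least for the smoothable ones.
\end{remark}

\end{document}
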